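# Near-Optimal 1-Bit Matrix Completion via Hinge Loss Minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reconstruction of an incoherent rank-$r$ matrix with at most $n$ rows and columns from $m$ randomly located entries, each of which is only compared with a known random threshold. Existing error bounds for this task decay like $m^{-1/2}$ at best, whereas dense random measurements permit the decay $m^{-1}$. We show that the faster decay is also attainable with entrywise sampling, by a single convex program that combines the hinge loss with the nuclear norm. For thresholds uniform on $[-\lambda,\lambda]$ and noise of size $\sigma$, its root mean squared error is of order $\lambda rn/m+\sqrt{\lambda\sigma rn/m}$, up to logarithmic factors and the coherence. The bound does not involve the condition number, and a minimax lower bound shows that both terms are necessary. The proof builds on an idea of Genzel and Stollenwerk: samples near the kink of the hinge loss supply the curvature that the loss itself lacks. We apply this idea at all dyadic distances from the kink and combine it with a row-wise optimality property of nuclear norm minimizers.

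**Key words.** 1-bit matrix completion, dithering, hinge loss, nuclear norm, restricted strong convexity, minimax rates

## 1 Introduction

Suppose that an unknown matrix $M\in\mathbb R^{n_1\times n_2}$ of rank $r$, with $n_1\ge n_2$, is accessible only through the comparisons
$$y_{ij}=\operatorname{sign}(M_{ij}+\xi_{ij}-\tau_{ij}),\qquad (i,j)\in\Omega. \tag{1.1}$$
Here $\Omega$ is a random set of about $m$ positions, $\xi_{ij}$ is noise, and the $\tau_{ij}$ are random *thresholds* known to the decoder. Such data arise when each sampled entry is stored with one bit, or when one records only whether a customer buys a product at a posted price.

With dense random measurements, noiseless signs determine a sparse vector or a low-rank matrix up to an error of order $1/m$, and efficient algorithms attain this decay [JLBB13, MM24, CY24]. Much less is known for entrywise sampling. The best guarantees that we are aware of give a root mean squared error of order $\sqrt{rn_1/m}$, up to logarithms, even without noise [CWNW23].

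We will fit a matrix $Z$ to the data by means of the *hinge loss*
$$\mathcal L(Z):=\sum_{(i,j)\in\Omega}\big[y_{ij}(\tau_{ij}-Z_{ij})\big]_+ ,$$
which charges each violated comparison by the distance to its threshold. Low rank is promoted by the nuclear norm. Our aim is to answer the following questions.

> *Is an error of order $rn_1/m$ attainable from one bit per sampled entry, and is it attained by a convex program? How does the optimal error grow with the noise level?*

### 1.1 Main Contributions and Overview

The answers can be summarized as follows.

**Theorem 1.1 (Informal).** *Let $M$ be incoherent, let the thresholds be uniform on an interval $[-\lambda,\lambda]$ that covers its entries, and let the noise be centered and sub-Gaussian of size $\sigma\ll\lambda$. Up to logarithmic factors, the nuclear norm penalized hinge loss estimator satisfies, with high probability,*
$$\frac{\|\hat M-M\|_F}{\sqrt{n_1n_2}}\lesssim \lambda\,\frac{rn_1}{m}+\sqrt{\lambda\sigma\,\frac{rn_1}{m}} .$$
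*No estimator improves on this order uniformly over incoherent matrices.*

Without noise, the number of bits needed for accuracy $\varepsilon\lambda$ thus drops from about $rn_1/\varepsilon^2$ to about $rn_1/\varepsilon$.

Our starting point is the work of Genzel and Stollenwerk [GS20] on 1-bit compressed sensing with Gaussian measurements. They showed that the piecewise linear hinge loss nevertheless yields restricted strong convexity. To this end, they bounded its Taylor remainder from below by counting the samples in a thin slab at the kink, using the small ball method of [Men15].

Entrywise measurements have no small ball property, so two further ingredients are needed.

- *Slabs at all scales.* An entrywise error of size $h$ crosses a threshold with probability proportional to $h$. We count the crossings separately for each dyadic $h$ (Proposition 6.3).
- *Row-wise localization.* The usual cone condition admits errors that concentrate on a few rows and evade the samples. We exclude them by comparing the minimizer with matrices that differ from it in a single row or column (Lemma 6.2).

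Section 2 states the main results, and Section 3 applies them to specific models. Earlier work is discussed in Section 4 and open issues in Section 5. Section 6 contains the proofs.

### 1.2 Notation

We write $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ and $\|\cdot\|_\infty$ for the operator, Frobenius, nuclear and entrywise maximum norms. On vectors, $\|\cdot\|$ is the Euclidean norm, and the $e_i$ are the standard basis vectors. We set $[x]_+:=\max\{x,0\}$, $\operatorname{sign}(0):=1$, and $\|\xi\|_{\psi_2}:=\inf\{s>0:\mathbb E e^{\xi^2/s^2}\le2\}$. The letters $C,c$ denote positive numerical constants that may change from line to line.

## 2 Main Results

### 2.1 Model Setup and Estimators

**Assumption 2.1 (Signal Model).** The matrix $M$ is fixed, has rank $r\geq1$, and satisfies $\|M\|_\infty\le\lambda$. It is *$\mu$-incoherent*: its compact singular value decomposition $U\Sigma V^\top$ obeys
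$$\max_i\|U^\top e_i\|^2\le\frac{\mu r}{n_1},\qquad \max_j\|V^\top e_j\|^2\le\frac{\mu r}{n_2}.$$

**Assumption 2.2 (Measurement Model).** Each position belongs to $\Omega$ independently with probability $p$. The thresholds are independent, uniform on $[-\lambda,\lambda]$, and independent of $\Omega$.

We put $m:=pn_1n_2$ and $\operatorname{err}(Z):=\|Z-M\|_F/\sqrt{n_1n_2}$. Our bounds are expressed through the *oversampling ratio* $\omega$ and the *resolution* $t$:
$$\omega:=\frac{m}{\mu rn_1}=\frac{pn_2}{\mu r},\qquad L:=\log(e\omega),\qquad t:=\frac{\lambda L^2}{\omega}. \tag{2.1}$$
In all upper bounds we assume that $\omega\ge2$. Since $\mu\ge1$, we always have $\omega\le n_2$.

**Definition 2.3 (Hinge Loss Minimization).** A *box* is a set $K=\prod_{i,j}K_{ij}$ with closed intervals $K_{ij}\subset[-\lambda,\lambda]$. For $\gamma>0$ and a box $K$, we consider
$$\min_{Z\in K}\ \mathcal L(Z)+\gamma\|Z\|_*. \tag{$P_{\gamma,K}$}$$

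The default choice is $K=[-\lambda,\lambda]^{n_1\times n_2}$. For noiseless data, one may instead take the box of all matrices that agree with the observed signs. This gives a program without a tuning parameter:
$$\min\ \|Z\|_*\quad\text{subject to}\quad \|Z\|_\infty\le\lambda,\quad y_{ij}(Z_{ij}-\tau_{ij})\ge0\ \text{ for }(i,j)\in\Omega. \tag{$P_0$}$$
Both are semidefinite programs, and neither requires knowledge of $r$ or $\mu$.

### 2.2 Recovery from Perfect Measurements

**Theorem 2.4 (Noiseless Recovery).** *Let Assumptions 2.1 and 2.2 hold and let $\xi=0$. With probability at least $1-n_1^{-10}$, every solution $\hat M$ of $(P_0)$ satisfies*
$$\operatorname{err}(\hat M)\le Ct=C\lambda\,\frac{\mu rn_1}{m}\,\log^2\!\Big(\frac{em}{\mu rn_1}\Big).$$

The singular values of $M$ play no role in this bound. The logarithmic factor depends only on the oversampling ratio.

### 2.3 Recovery from Perturbed Measurements

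Now let the labels $y_{ij}\in\{-1,+1\}$ be arbitrary. We record their deviation from the noiseless labels in the matrix $N$ with entries
$$N_{ij}:=\tfrac12\big(y_{ij}-\operatorname{sign}(M_{ij}-\tau_{ij})\big)\ \text{ for }(i,j)\in\Omega,\qquad N_{ij}:=0\ \text{ otherwise.}$$
The hinge loss of $M$ at position $(i,j)$ equals $\zeta_{ij}:=|N_{ij}|\,|M_{ij}-\tau_{ij}|$.

**Theorem 2.5 (Robust Recovery).** *Let Assumptions 2.1 and 2.2 hold, and fix $\gamma>0$ and $\Lambda\ge0$. With probability at least $1-n_1^{-10}$ over $\Omega$ and the thresholds, the following is true. For all labels with*
$$\|N\|\le\frac\gamma2,\qquad \max_i\sum_j\zeta_{ij}\le\Lambda,\qquad \max_j\sum_i\zeta_{ij}\le\Lambda, \tag{2.2}$$
*and all boxes $K\ni M$, every solution $\hat M$ of $(P_{\gamma,K})$ satisfies*
$$\operatorname{err}(\hat M)\le C\Big(t+\lambda\gamma\sqrt{\frac{r}{pm}}+\frac{L\sqrt{t\Lambda}}{\gamma}\Big).$$

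### 2.4 Minimax Lower Bound

**Theorem 2.6 (Lower Bound).** *Let $n_1\ge C$ and $r\le\min\{cn_1,n_2\}$. Consider (1.1) under Assumption 2.2, with i.i.d. $\mathcal N(0,\sigma^2)$ noise independent of $(\Omega,\tau)$, where $\sigma\ge0$. Every estimator based on $\Omega$, the thresholds and the labels satisfies*
$$\sup_M\big(\mathbb E\operatorname{err}(\hat M)^2\big)^{1/2}\ge c\min\Big\{\lambda,\ \lambda\frac{rn_1}{m}+\sqrt{\lambda\sigma\frac{rn_1}{m}}\Big\},$$
*where the supremum is over all $4$-incoherent matrices of rank $r$ with $\|M\|_\infty\le\lambda/2$.*

Our estimators always have error at most $2\lambda$, so their high-probability bounds also hold in mean square. Hence Theorem 2.4 is minimax optimal for bounded $\mu$, up to the factor $L^2$.

## 3 Examples and Applications

### 3.1 Additive Noise

**Corollary 3.1.** *Let Assumptions 2.1 and 2.2 hold and put $\ell:=\log(en_1)$. Let the $\xi_{ij}$ be independent, centered, and independent of $(\Omega,\tau)$. Assume that $\|\xi_{ij}\|_{\psi_2}\le\sigma$ and $\|M\|_\infty+4\sigma\sqrt\ell\le\lambda$. Choose $K=[-\lambda,\lambda]^{n_1\times n_2}$ and*
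$$\gamma=C'\ell\big(\sqrt{n_1p\sigma/\lambda}+\ell\big)$$
*with a sufficiently large numerical constant $C'$. With probability at least $1-Cn_1^{-10}$, every solution of $(P_{\gamma,K})$ satisfies*
$$\operatorname{err}(\hat M)\le C\big(\bar t+\sqrt{\bar t\sigma}\big),\qquad\text{where }\ \bar t:=\lambda\frac{\mu rn_1\ell^2}{m}.$$

For bounded $\mu$, this matches Theorem 2.6 up to logarithms. The error decays like $1/m$ until it reaches the noise level. From then on it decays like $m^{-1/2}$, with the prefactor $\sqrt{\lambda\sigma}$ in place of the previously known $\lambda$.

### 3.2 Non-Uniform Measurements

**Corollary 3.2.** *Let Assumption 2.1 hold and let $\xi=0$. Suppose that positions are sampled and thresholded independently of each other, and that*
$$\mathbb P\big[(i,j)\in\Omega,\ \tau_{ij}\in J\big]\ge \frac{p|J|}{2\lambda}\quad\text{for all $(i,j)$ and all Borel sets }J\subset[-\lambda,\lambda].$$
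*Then the conclusion of Theorem 2.4 holds with $m=pn_1n_2$. It persists if an adversary adds arbitrary correct comparisons to the constraints of $(P_0)$.*

This covers non-uniform sampling probabilities and Gaussian thresholds, neither of whose distributions needs to be known.

### 3.3 The Role of Incoherence

A bound on the entries alone does not permit the decay $1/m$. Let $2/n_2\le p\le1/2$, and let $M$ be supported on $\lceil1/p\rceil$ fixed columns. On these columns, let each row be constant and equal to $\pm\lambda$, with independent random signs. Then $M$ has rank one, and each row has no sample in these columns with probability at least $1/8$. Every estimator therefore has mean squared error at least $\lambda^2n_1/(8m)$, even from unquantized samples.

## 4 Related Literature

### 4.1 Quantized Sensing and Matrix Completion

Davenport, Plan, van den Berg and Wootters [DPBW14] introduced 1-bit matrix completion. In their model the decoder knows only the distribution of the thresholds. Their error bounds and those of [CZ13] decay like $m^{-1/4}$ on approximately low-rank classes, and [KLMS15] obtains $m^{-1/2}$ for exactly low-rank matrices.

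The closest works are [CWNW23] and [EYS24]. The first treats uniform thresholds and regards $\lambda y_{ij}$ as a noisy unbiased measurement of $M_{ij}$, which leads to an error of order $\lambda\sqrt{rn_1/m}$ up to logarithms. The second proposes nuclear norm minimization under the sign constraints, as in $(P_0)$. We know of no earlier bound for either approach that decays faster than $m^{-1/2}$. These works do not assume incoherence, but Section 3.3 shows that some such assumption is needed for any improvement.

For dense measurements, the decay $1/m$ is established in [JLBB13, MM24, CY24]. The loss $\mathcal L$ was used with random thresholds in [JMPS21]. These analyses rely on sub-Gaussian measurement vectors.

For unquantized data, exact completion goes back to [CR09], and the optimal sample size $\mu rn_1\log n_1$ was reached recently [Har26, Y+26]. The noisy bounds of [NW12, CCFMY20] decay like $m^{-1/2}$. Krahmer and Stöger [KS21] showed that the descent cone of the nuclear norm contains directions that are nearly invisible to entrywise sampling. This is why we use more than the cone condition.

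### 4.2 Statistical Learning Theory

Combining the hinge loss with the nuclear norm is due to [SRJ04]. Under a Bernstein condition, [ACL19] obtains excess risk bounds of order $1/m$ for such estimators. In our noiseless model the excess risk is quadratic in the error, so this corresponds to an error of order $m^{-1/2}$.

Our proof borrows several known techniques. The slab argument and the splitting of the excess loss into a linear term and a remainder follow [GS20, Men15]. Uniformity is obtained by a change of measure with Gaussian perturbations, as in PAC-Bayesian margin bounds [LS02, McA03], together with a random projection [AV06]. Level-by-level counting is familiar from restricted isometry proofs [HR17]. Fourth powers of row norms also appear in the analysis of non-convex completion [CL19].

## 5 Conclusion and Outlook

We have determined the minimax error of 1-bit completion of incoherent matrices with known thresholds, up to logarithmic factors, and shown that a convex program attains it. Several questions remain open.

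- *Logarithms and coherence.* We do not know whether the factor $L^2$ in Theorem 2.4 can be removed, or whether the dependence on $\mu$ is sharp.
- *Several bits per entry.* For a quantizer of step size $\Delta\ll\lambda$, one expects $\Delta$ to replace $\lambda$. Our proof does not give this, because the number of crossings stops growing once an error exceeds $\Delta$.
- *Entrywise error.* Our bounds are in the Frobenius norm. A comparable bound on $\|\hat M-M\|_\infty$ would be useful for choosing thresholds adaptively.

## 6 Proofs of the Main Results

We discard the null event that some threshold equals its entry. Since $[y(\tau-z)]_+=\frac12|\tau-z|+\frac y2(\tau-z)$, every matrix $H$ satisfies
$$\mathcal L(M+H)-\mathcal L(M)=-\langle N,H\rangle+\mathcal Q(H), \tag{6.1}$$
where
$$\mathcal Q(H):=\sum_{(i,j)\in\Omega}\big[\operatorname{sign}(\tau_{ij}-M_{ij})H_{ij}-|\tau_{ij}-M_{ij}|\big]_+ .$$
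The remainder $\mathcal Q$ is non-negative and does not depend on the labels. If $\|M+H\|_\infty\le\lambda$, its mean is $\frac{p}{4\lambda}\|H\|_F^2$. The plan is to confine the error of a minimizer to a small set (Section 6.2) and then to bound $\mathcal Q$ from below on that set (Section 6.3).

Let $P_U:=UU^\top$ and $P_V:=VV^\top$. Let $T$ be the space of all matrices $UX^\top+YV^\top$, so that $\mathcal P_{T^\perp}Z=(I-P_U)Z(I-P_V)$. Elements of $T$ have rank at most $2r$, and incoherence gives
$$\|\mathcal P_T(e_ie_j^\top)\|_F^2\le 2\mu r/n_2. \tag{6.2}$$
For a factorization $\mathcal P_{T^\perp}H=AB^\top$ whose factors have rows $a_i$ and $b_j$, we write
$$S_k:=\sum_i\|a_i\|^k+\sum_j\|b_j\|^k,\qquad k\in\{2,4\}.$$
Throughout, $F:=\|H\|_F$ and $D:=n_1n_2$.

### 6.1 Tools from Probability Theory

**Fact 6.1.** *The following standard inequalities hold.*

1. *(Donsker–Varadhan.) For probability measures $\pi,\nu$ and bounded measurable $\Psi$,*
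$$\int\Psi\,d\nu\le \operatorname{KL}(\nu\|\pi)+\log\int e^\Psi d\pi .$$
2. *(Chernoff.) If $X_l\in[0,b]$ are independent, then $\sum_l X_l\le2\sum_l\mathbb EX_l+b\log(1/\eta)$ with probability at least $1-\eta$.*
3. *([Ver18, Lem. 2.7.7, Thm. 2.8.1].) If $(g_l,g_l')$, $l\le k$, are independent centered Gaussian pairs with variances at most $v$, then*
$$\mathbb P\Big[\Big|\sum_l(g_lg_l'-\mathbb Eg_lg'_l)\Big|>s\Big]\le2\exp\Big(-c\min\Big\{\frac{s^2}{kv^2},\frac sv\Big\}\Big).$$
4. *([Tro12, Thm. 1.6].) If an $n_1\times n_2$ matrix has independent centered entries bounded by $2$, with variances at most $v$, then its operator norm is at most $C(\sqrt{n_1v\ell}+\ell)$ with probability at least $1-n_1^{-10}$. Here $\ell=\log(en_1)$.*
5. *([Ver18, Thm. 4.6.1].) If $r\le cn_1$ and $\Theta\in\mathbb R^{n_1\times r}$ has independent entries uniform on $[-\lambda/2,\lambda/2]$, then its smallest singular value is at least $\lambda\sqrt{n_1}/4$ with probability at least $1-2e^{-cn_1}$.*

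### 6.2 Row-Wise Localization

The next lemma is deterministic. Its first two conclusions amount to the usual cone condition. The third one restricts how much of the error can sit in a few rows or columns.

**Lemma 6.2.** *Assume (2.2). Let $K\ni M$ be a box, let $\hat M$ solve $(P_{\gamma,K})$, and put $H:=\hat M-M$. There is a factorization $\mathcal P_{T^\perp}H=AB^\top$ such that*
$$\mathcal Q(H)\le2\gamma\sqrt r\,F,\qquad S_2\le8\sqrt r\,F,\qquad S_4\le16\,\frac{\Lambda}{\gamma}\sqrt r\,F+8\,\frac{\mu r}{n_2}F^2 .$$

*Proof.* By the subdifferential sum rule, there is $W\in\partial\|\hat M\|_*$ such that $\hat M$ minimizes $\mathcal L(Z)+\gamma\langle W,Z\rangle$ over $K$. Comparing with $Z=M$ and using (6.1) gives
$$\gamma\langle W,H\rangle+\mathcal Q(H)\le\langle N,H\rangle. \tag{6.3}$$
Since $K$ is a box, we may also replace only the $i$-th row of $\hat M$ by that of $M$. The loss is a sum of non-negative entrywise terms, so this comparison yields
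$$\gamma\,(WH^\top)_{ii}=\gamma\sum_jW_{ij}H_{ij}\le\sum_j\zeta_{ij}\le\Lambda. \tag{6.4}$$

Let $\hat M=\hat U\hat\Sigma\hat V^\top$ be a compact singular value decomposition. As a subgradient, $W$ satisfies
$$\|W\|\le1,\qquad W\hat M^\top=\hat U\hat\Sigma\hat U^\top,\qquad W^\top\hat M=\hat V\hat\Sigma\hat V^\top .$$
Define $A:=(I-P_U)\hat U\hat\Sigma^{1/2}$ and $B:=(I-P_V)\hat V\hat\Sigma^{1/2}$, or $A=B=0$ if $\hat M=0$. Then $AB^\top=\mathcal P_{T^\perp}\hat M=\mathcal P_{T^\perp}H$.

Put $E:=WH^\top$, so that $\|E\|_F\le F$. Because $M^\top(I-P_U)=0$, we have
$$AA^\top=(I-P_U)E(I-P_U)=E-EP_U-P_UE(I-P_U). \tag{6.5}$$
Taking the trace gives
$$\|A\|_F^2=\operatorname{tr}E-\operatorname{tr}(P_UE)\le\langle W,H\rangle+\sqrt r F .$$
The same bound holds for $B$ by transposition. Thus $S_2\le2\langle W,H\rangle+2\sqrt rF$. Moreover,
$$\langle N,H\rangle\le\tfrac\gamma2\|H\|_*\le\tfrac\gamma2\big(\sqrt{2r}F+\tfrac12S_2\big).$$
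Together with (6.3), we obtain $\frac\gamma4S_2+\mathcal Q(H)\le2\gamma\sqrt rF$. This proves the first two claims.

Next we take the $i$-th diagonal entry of (6.5). By (6.4) and $\|P_Ue_i\|^2\le\mu r/n_2$,
$$\|a_i\|^2\le\frac\Lambda\gamma+c_i,\qquad c_i:=\sqrt{\frac{\mu r}{n_2}}\,\big(\|E^\top e_i\|+\|E(I-P_U)e_i\|\big),$$
and $\sum_ic_i^2\le4\mu rF^2/n_2$. Multiply the first inequality by $\|a_i\|^2$, use $c_i\|a_i\|^2\le\frac12c_i^2+\frac12\|a_i\|^4$, and sum over $i$. This gives
$$\sum_i\|a_i\|^4\le2\frac\Lambda\gamma\|A\|_F^2+4\frac{\mu r}{n_2}F^2 .$$
Adding the corresponding inequality for $B$ and inserting the bound on $S_2$ proves the third claim. ∎

### 6.3 Restricted Strong Convexity

**Proposition 6.3.** *There is a numerical constant $C_*\ge1$ with the following property. Let Assumptions 2.1 and 2.2 hold and fix $\kappa\ge1$. With probability at least $1-n_1^{-10}$, all $H$ with $\|M+H\|_\infty\le\lambda$ and all factorizations $\mathcal P_{T^\perp}H=AB^\top$ satisfy*
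$$F^2\le C_*\Big(\frac\lambda p\,\mathcal Q(H)+Dt^2+\frac{n_1}{\kappa^2}S_4+\frac{\lambda L^2\kappa}{p}S_2\Big).$$

*Proof.* **Part 1: Levels and slabs.** Set
$$\rho:=\omega^{-2}\le\tfrac14,\qquad \eta:=n_1^{-12},\qquad h_0:=C_0\lambda L/\omega,$$
where the constant $C_0\ge16$ is chosen in Part 5. Until then, no constant $C$ depends on $C_0$.

A *level* is a number $h=2^jh_0\le2\lambda$ with an integer $j\ge0$. There are at most $1+\log_2\omega\le\min\{2L,n_1\}$ levels. Let $k_h$ be the number of entries with $|H_{ij}|\ge h$. Since $\|H\|_\infty\le2\lambda$,
$$F^2\le Dh_0^2+4\sum_hh^2k_h. \tag{6.6}$$

To each level we attach the slab
$$\Omega_h:=\{(i,j)\in\Omega:\ h/8<|\tau_{ij}-M_{ij}|\le h/4\}.$$
Let $\mathcal Q_h(H)$ be the part of the sum $\mathcal Q(H)$ that runs over $\Omega_h$. The slabs are disjoint, so $\sum_h\mathcal Q_h(H)\le\mathcal Q(H)$.

Fix a level $h$ and put $q:=ph/(16\lambda)$. By (2.1),
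$$n_2q=\frac{\mu r\omega h}{16\lambda}\ge L\ge1. \tag{6.7}$$

**Part 2: An event that does not depend on $H$.** For a large numerical constant $C_1\ge1$, define
$$s_1^2:=\frac{n_2h^2}{C_1\mu rL},\qquad k:=\lceil C_1\kappa^2L\rceil,\qquad s_2^2:=\frac{\kappa h}{k}.$$
Let $\pi$ be the law of $\theta=(\Gamma,X,Y,I,J)$ with the following independent components:

- $\Gamma$ is a centered Gaussian element of $T$ with covariance $s_1^2\operatorname{Id}_T$.
- $X\in\mathbb R^{n_1\times k}$ and $Y\in\mathbb R^{n_2\times k}$ have independent $\mathcal N(0,s_2^2)$ entries.
- $I$ and $J$ are sets of rows and of columns that contain each index independently with probability $\rho$.

Given $\theta$, put $G:=\Gamma+XY^\top$ and consider the intervals
$$R_{ij}:=M_{ij}+\operatorname{sign}(G_{ij})\cdot(h/8,h/4].$$
Call $(i,j)$ *active* if $i\notin I$, $j\notin J$, $|G_{ij}|\ge3h/4$, and $R_{ij}\subset[-\lambda,\lambda]$. Call an active position a *hit* if $(i,j)\in\Omega$ and $\tau_{ij}\in R_{ij}$. Define
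$$\Psi(\theta):=\tfrac q2\,\#\{\text{active positions}\}-\#\{\text{hits}\}.$$

For fixed $\theta$, the active positions are hits independently, each with probability $q$. Since $e^{q/2}(1-q(1-e^{-1}))\le1$, we have $\mathbb Ee^{\Psi(\theta)}\le1$. By Fubini's theorem and Markov's inequality, $\int e^\Psi d\pi\le1/\eta$ with probability at least $1-\eta$. Fact 6.1(1) then gives
$$\int\Psi\,d\nu\le\operatorname{KL}(\nu\|\pi)+\log(1/\eta)\quad\text{for all probability measures }\nu. \tag{6.8}$$
Each position belongs to $\Omega_h$ with probability at most $2q$. By Fact 6.1(2), with probability at least $1-\eta$,
$$|\Omega_h|\le4qD+\log(1/\eta). \tag{6.9}$$
With probability at least $1-2n_1\eta\ge1-n_1^{-10}$, both (6.8) and (6.9) hold at all levels. We work on this event from now on.

**Part 3: A random perturbation of $H$.** Fix $H$ and a factorization. We define a law $\nu$ for $\theta$ as follows. The two sets are deterministic:
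$$I=I_h:=\{i:\|a_i\|^2>\kappa h\},\qquad J=J_h:=\{j:\|b_j\|^2>\kappa h\}.$$
Write $d_h:=|I_h|+|J_h|$. Draw a matrix $\Pi$ with $k$ columns and independent $\mathcal N(0,1/k)$ entries. Given $\Pi$, draw $\Gamma,X,Y$ as under $\pi$, but with means $\mathcal P_TH$, $A\Pi$ and $B\Pi$.

Relative entropy is convex, and $\mathbb E(\|A\Pi\|_F^2+\|B\Pi\|_F^2)=S_2$. Hence
$$\operatorname{KL}(\nu\|\pi)\le\frac{F^2}{2s_1^2}+\frac{S_2}{2s_2^2}+d_h\log\frac1\rho+(n_1+n_2)\log\frac1{1-\rho}.$$
By (6.7), $\log(1/\rho)\le2L\le2n_1q$ and $n_1\le qD$. Therefore
$$\operatorname{KL}(\nu\|\pi)\le C\Big(\frac{\mu rL}{n_2h^2}F^2+\frac{\kappa L}{h}S_2+qn_1d_h+\rho qD\Big). \tag{6.10}$$

We claim that
$$\nu\big[|G_{ij}-H_{ij}|>h/4\big]\le\rho\qquad\text{for all }i\notin I_h,\ j\notin J_h. \tag{6.11}$$
By (6.2), $(\Gamma-\mathcal P_TH)_{ij}$ is a centered Gaussian variable with variance at most $2h^2/(C_1L)$.

Under $\nu$, the pairs $(X_{il},Y_{jl})$, $l\le k$, are independent centered Gaussian pairs. Their variances are at most $2\kappa h/k$, and their covariance is $\langle a_i,b_j\rangle/k$. So $(XY^\top)_{ij}$ has mean $(\mathcal P_{T^\perp}H)_{ij}$. By Fact 6.1(3) and $\kappa\ge1$, it deviates from this mean by more than $h/8$ with probability at most $2e^{-ck/\kappa^2}$.

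The probability in (6.11) is thus at most $4e^{-cC_1L}$. This is at most $\rho$ if $C_1$ is large enough.

**Part 4: Counting.** Call $(i,j)$ *accurate* if $|G_{ij}-H_{ij}|\le h/4$.

Suppose that $i\notin I_h$, $j\notin J_h$, $|H_{ij}|\ge h$, and that $(i,j)$ is accurate. Then $|G_{ij}|\ge3h/4$, and $G_{ij}$ has the sign of $H_{ij}$. The interval $R_{ij}$ lies between $M_{ij}$ and $M_{ij}+H_{ij}$, hence in $[-\lambda,\lambda]$. So the position is active. The excluded rows and columns contain at most $n_1d_h$ positions, and (6.11) yields
$$\int\#\{\text{active positions}\}\,d\nu\ge\tfrac12(k_h-n_1d_h).$$

Every hit belongs to $\Omega_h$. An accurate hit satisfies $\operatorname{sign}(\tau_{ij}-M_{ij})H_{ij}\ge h/2$ and $|\tau_{ij}-M_{ij}|\le h/4$, so it contributes at least $h/4$ to $\mathcal Q_h(H)$. Using (6.11) for the remaining hits, we get
$$\int\#\{\text{hits}\}\,d\nu\le\frac4h\mathcal Q_h(H)+\rho|\Omega_h| .$$

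Insert these two bounds, together with (6.9) and (6.10), into (6.8). After multiplication by $h^2/q=16\lambda h/p$, we arrive at
$$h^2k_h\le C\Big(\frac\lambda p\mathcal Q_h(H)+n_1h^2d_h+\rho Dh^2+\frac{\lambda L}{\omega h}F^2+\frac{\lambda L\kappa}{p}S_2+\frac{\lambda h\log n_1}{p}\Big). \tag{6.12}$$

**Part 5: Summation over the levels.** The levels form a geometric sequence, so
$$\sum_hh^2d_h\le\frac{4S_4}{3\kappa^2},\qquad\sum_h\rho Dh^2\le\frac{6D\lambda^2}{\omega^2}\le6Dt^2,\qquad\sum_h\frac{\lambda L}{\omega h}\le\frac2{C_0}.$$
The fifth term in (6.12) is the same at each of the at most $2L$ levels.

For the last term, note that $\log n_1\le L+n_1/\omega\le2Ln_1/\omega$ and $1/p\le n_2/\omega$. Consequently,
$$\sum_h\frac{\lambda h\log n_1}p\le\frac{8\lambda^2LD}{\omega^2}\le8Dt^2 .$$

Now sum (6.12) over all levels and insert the result into (6.6). Choose $C_0$ so large that the total coefficient of $F^2$ on the right-hand side is at most $1/2$. Since $h_0\le C_0t$, the proposition follows. ∎

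### 6.4 Proofs of Theorems 2.4 and 2.5 and Corollary 3.2

*Proof of Theorem 2.5.* Put
$$u:=\frac{\lambda\gamma\sqrt r}{p\sqrt D}=\lambda\gamma\sqrt{\frac r{pm}},\qquad v:=\frac{L\sqrt{t\Lambda}}\gamma,\qquad\varepsilon:=t+u+v .$$
We apply Proposition 6.3 with the deterministic parameter $\kappa\ge1$ given by
$$\kappa^2:=32\,C_*n_1\Big(\frac{\mu r}{n_2}+\frac{\Lambda\sqrt r}{\gamma\sqrt D\,\varepsilon}\Big).$$
Let $H=\hat M-M$, with the factorization from Lemma 6.2. If $F\le\sqrt D\varepsilon$, there is nothing to prove. Otherwise, the lemma gives
$$C_*\frac{n_1}{\kappa^2}S_4\le\frac{F^2}2,\qquad\frac\lambda p\mathcal Q(H)\le2\sqrt D\,uF,\qquad\frac{\lambda L^2\kappa}pS_2\le8\sqrt D\,wF,$$
where $w:=\lambda L^2\kappa\sqrt r/(p\sqrt D)$. Since $t=\lambda L^2\mu r/(pn_2)$, a direct computation shows that
$$w^2=\frac{32C_*}{\mu}\Big(t^2+\frac{v^2u}{\varepsilon}\Big)\le32C_*\varepsilon^2 .$$
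Also $Dt^2\le\sqrt D\varepsilon F$. Proposition 6.3 therefore yields $F^2\le\frac12F^2+C\sqrt D\varepsilon F$, which means that $\operatorname{err}(\hat M)\le C\varepsilon$. ∎

*Proof of Theorem 2.4.* The feasible set of $(P_0)$ is a box $K\ni M$ on which $\mathcal L$ vanishes. Thus $(P_0)$ coincides with $(P_{1,K})$. We have $N=0$, so Theorem 2.5 applies with $\gamma=1$ and $\Lambda=0$. Finally, $\lambda\sqrt{r/(pm)}\le\lambda\sqrt r/(pn_2)\le t$. ∎

*Proof of Corollary 3.2.* At each position, the measure $p\,d\tau/(2\lambda)$ on $[-\lambda,\lambda]$ is dominated by the law of the observed threshold. Retain each observation independently, with probability equal to the corresponding Radon–Nikodym derivative. The retained observations follow Assumption 2.2.

The full set of constraints, including those of the adversary, defines a box $K\ni M$. The loss of the retained observations vanishes on this box. Theorem 2.5 holds for all boxes simultaneously, so the previous proof applies. ∎

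### 6.5 Proof of Corollary 3.1

Let $b:=4\sigma\sqrt\ell$, so that $\mathbb P[|\xi_{ij}|>b]\le2(en_1)^{-16}$. Recall also that $\mathbb E\xi_{ij}^2\le\sigma^2$. We verify (2.2).

The mean of $\operatorname{sign}(z-\tau_{ij})$ equals $1/\lambda$ times the projection of $z$ onto $[-\lambda,\lambda]$. Since the noise is centered and $\|M\|_\infty+b\le\lambda$, the Cauchy–Schwarz inequality gives
$$|\mathbb EN_{ij}|\le\frac p{2\lambda}\,\mathbb E\big[|\xi_{ij}|\mathbf 1_{\{|\xi_{ij}|>b\}}\big]\le\frac1{n_1}.$$
Hence $\|\mathbb EN\|\le1$.

A label is flipped only if its threshold lies between $M_{ij}$ and $M_{ij}+\xi_{ij}$. Therefore
$$\mathbb EN_{ij}^2\le\frac{p\sigma}{2\lambda},\qquad\zeta_{ij}\le|\xi_{ij}|,\qquad\mathbb E\zeta_{ij}\le\frac{p\sigma^2}{4\lambda}.$$
By Fact 6.1(4), $\|N\|\le\gamma/2$ with probability at least $1-n_1^{-10}$, provided that $C'$ is large enough.

Next, apply Fact 6.1(2) to the variables $\min\{\zeta_{ij},b\}$ in each row and each column. With probability at least $1-Cn_1^{-10}$, no truncation occurs and the remaining conditions in (2.2) hold with
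$$\Lambda:=C\sigma\Big(\frac{n_1p\sigma}\lambda+\ell^2\Big)\le\frac{C\sigma\gamma^2}{\ell^2}.$$

Since $L\le\ell$, we have $t\le\bar t$ and $L\sqrt{t\Lambda}/\gamma\le C\sqrt{\bar t\sigma}$. Moreover,
$$\frac{\lambda^2\gamma^2r}{pm}\le C\Big(\frac{\lambda\sigma r\ell^2}{pn_2}+\frac{\lambda^2r\ell^4}{p^2n_1n_2}\Big)\le C(\bar t\sigma+\bar t^{\,2}).$$
The claim now follows from Theorem 2.5. ∎

### 6.6 Proof of Theorem 2.6

**Part 1: A prior distribution.** Split the columns into $r$ groups whose sizes lie between $n_2/(2r)$ and $2n_2/r$. Let $g(j)$ be the group of column $j$. Draw $\Theta$ as in Fact 6.1(5) and put $M_{ij}:=\Theta_{i,g(j)}$.

On the event of Fact 6.1(5), $M$ has rank $r$, and
$$\|U^\top e_i\|^2\le\frac{\lambda^2r/4}{\lambda^2n_1/16}=\frac{4r}{n_1},\qquad\|V^\top e_j\|^2\le\frac{2r}{n_2}.$$
So $M$ belongs to the class in the theorem with probability at least $1-2e^{-cn_1}$.

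**Part 2: Testing one parameter.** Fix all entries of $\Theta$ but one, and compare the values $\vartheta$ and $\vartheta+\delta$ of the remaining one. They affect at most $2n_2/r$ positions. Let $\Phi$ be the standard normal distribution function. For $\sigma>0$, the squared Hellinger distance between the two laws of the data at one such position is at most
$$\frac{p\sigma}{\lambda}\int_{\mathbb R}\Big(\sqrt{\Phi(x+\delta/\sigma)}-\sqrt{\Phi(x)}\Big)^2dx\le\frac p\lambda\min\Big\{\delta,\frac{C\delta^2}\sigma\Big\}.$$
The first bound in the minimum uses $(\sqrt a-\sqrt b)^2\le|a-b|$. The second uses that $(\sqrt\Phi)'$ is square integrable. For $\sigma=0$, the bound $p\delta/\lambda$ is immediate.

Put $t_0:=\lambda rn_1/m$ and
$$\delta:=c\min\big\{\lambda,\max\{t_0,\sqrt{t_0\sigma}\}\big\},$$
with $c\le1/4$ sufficiently small. The squared Hellinger distance is subadditive under products, so for the full data it is at most $(2/t_0)\min\{\delta,C\delta^2/\sigma\}\le1/4$. The total variation distance is then at most $1/2$. For any estimate of the parameter, the mean squared errors at $\vartheta$ and $\vartheta+\delta$ therefore sum to at least $\delta^2/4$.

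**Part 3: Averaging.** Integrate the last bound over $\vartheta\in[-\lambda/2,\lambda/2-\delta]$ and over the other parameters. Under the prior, every entry of $M$ has Bayes risk at least $c\delta^2$.

We may clip the estimator to $[-\lambda/2,\lambda/2]$, so that $\operatorname{err}(\hat M)\le\lambda$. Restricting the prior to the class in the theorem then lowers the risk by at most $2\lambda^2e^{-cn_1}$. Since $\delta\ge c\lambda/n_1$, this loss is less than half of the Bayes risk bound when $n_1\ge C$. ∎
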